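\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newenvironment{proof}{\par\noindent{\it Proof.}~~}{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{{\Delta t}}
\newcommand{\Hold}{{\bf (H)}}
\newcommand{\Hnew}{{\bf (H$'$)}}

\begin{document}

\title{Transport equations with sources, sinks and discontinuous velocity\\ in the generalized Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
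\maketitle

\begin{abstract}
\noindent We study sinks that are Lipschitz for the generalized Wasserstein distance $W^{a,b}_p$ of Piccoli and Rossi. We show that, if such a sink acts only on the support of the measure, then it removes mass at a bounded rate and the remaining part is again Lipschitz.\\

\noindent We then prove existence, uniqueness and stability for nonlocal transport equations with sources and sinks, for all finite nonnegative data and all $1\le p\le\infty$. The velocity satisfies only a one-sided condition, and can be discontinuous both in space and in the measure. For $p=\infty$, which corresponds to the L\'evy--Prokhorov distance, the Lipschitz constant of the source must be smaller than $1$. Examples show that this threshold and the form of the stability estimate are sharp, and that the condition on the sink cannot be dropped.
\end{abstract}

\vspace{1cm}

Wasserstein distances are a standard tool for comparing measures carried by a vector field, see \cite{AGS}, but they require equal masses. Piccoli and Rossi \cite{PR} introduced a generalized Wasserstein distance $W^{a,b}_p$, in which mass can be discarded as well as moved, and used it to solve
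\begin{equation}\label{e-cauchy}
\begin{cases}
\partial_t\mu+\nabla\cdot(v[\mu]\,\mu)=h[\mu],\\
\mu_{|_{t=0}}=\mu_0.
\end{cases}
\end{equation}
They obtain existence and uniqueness for $1\le p<\infty$ under hypotheses that we call \Hold. The field $v[\mu]$ is bounded and Lipschitz in space, and depends on $\mu$ in a Lipschitz way for the uniform norm. The source $h[\mu]$ is Lipschitz in $\mu$, \emph{nonnegative}, absolutely continuous, and of uniformly bounded mass and support. The datum $\mu_0$ is absolutely continuous with bounded support.

For $p=1$ the distance is the flat metric \cite{PR16}, which comes from a norm. Piccoli, Rossi and Tournus \cite{PRT} use this fact to treat signed measures and signed sources, and observe that their construction is not available for $p>1$. Also in the flat metric, semilinear equations are studied in \cite{CCC}, and decay terms with a bounded Lipschitz rate in \cite{DGMS}. See also \cite{Av}, and \cite{HLM} for sufficient conditions for positivity. These works rely on Lipschitz conditions on the velocity. Rougher velocities have been studied for $h\equiv0$: Osgood moduli in \cite{IS}, pointy interaction potentials in \cite{CDFLS,CJLV}, and totally dissipative fields in the work of Cavagnari, Savar\'e and Sodini \cite{CSS}. We know of no theory that combines discontinuous nonlocal velocities of this kind with a source, or that treats general Lipschitz sinks for $p>1$.

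In this article we do both, and we also reach $p=\infty$. Let $\M$ be the set of finite nonnegative Borel measures on $\R^d$, let $|\cdot|$ be the total variation norm, and set $\M_m:=\{\mu\in\M:|\mu|<m\}$. Fix $a,b>0$ and $1\le p\le\infty$. A {\bf partial plan} $\pi\in\Gamma(\mu,\nu)$ is a nonnegative measure on $\R^d\times\R^d$ whose marginals are at most $\mu$ and $\nu$. Its removed mass, transport cost and total cost are
$$r(\pi):=|\mu|+|\nu|-2|\pi|,\qquad c(\pi):=\|x-y\|_{L^p(\pi)},\qquad \C(\pi):=a\,r(\pi)+b\,c(\pi).$$
We write $W(\mu,\nu):=\inf_{\Gamma(\mu,\nu)}\C$. For $p<\infty$ this is the distance $W^{a,b}_p$ of \cite{PR}.

As for ordinary differential equations \cite{Fil}, a discontinuous velocity has to be relaxed. For $\phi\in C_c(\R^d;\R^d)$ set
$$S(\mu,\phi):=\lim_{\delta\downarrow0}\ \sup_{W(\nu,\mu)<\delta}\int\phi\cdot v[\nu]\,d\nu,$$
and let $V[\mu]$ be the convex set of all $w\in L^\infty(\mu;\R^d)$ such that $\int\phi\cdot w\,d\mu\le S(\mu,\phi)$ for all $\phi$. A {\bf solution} of \eqref{e-cauchy} on $[0,T]$ is a narrowly continuous curve $\mu_t\in\M$ for which there is a bounded Borel field $w_t(x)$, with $w_t\in V[\mu_t]$ for a.e.\ $t$, such that
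\begin{equation}\label{e-weak}
\int f\,d\mu_t=\int f\,d\mu_0+\int_0^t\Big(\int\nabla f\cdot w_s\,d\mu_s+\int f\,dh[\mu_s]\Big)ds
\end{equation}
for all $f\in C^\infty_c(\R^d)$ and $t\in[0,T]$. Since $v[\mu]\in V[\mu]$, usual weak solutions are solutions. We say that the {\bf flux is continuous} if $\mu\mapsto\int\phi\cdot v[\mu]\,d\mu$ is continuous for each $\phi$. In this case $V[\mu]=\{v[\mu]\}$, and the two notions coincide. Our hypotheses are the following.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{center}\Hnew\end{center}
We have $h=h^+-h^-$ with $h^\pm:\M\to\M$, and $|h^+[\mu]|\le P(1+|\mu|)$ for a constant $P$. For each $m$ there are $M,L,Q,G>0$ such that the following holds for all $\mu,\nu\in\M_m$.
\begin{itemize}
\item[(V1)] $v[\mu]$ is a Borel vector field with $|v[\mu](x)|\le M$.
\item[(V2)] Each $\pi\in\Gamma(\mu,\nu)$ of finite cost satisfies
\begin{align*}
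\int_{x\ne y}|x-y|^{p-2}(x-y)\cdot\big(v[\mu](x)-v[\nu](y)\big)\,d\pi&\le L\,\C(\pi)^p&&\text{if }p<\infty,\\
(x-y)\cdot\big(v[\mu](x)-v[\nu](y)\big)&\le L\,\C(\pi)^2\quad\pi\text{-a.e.}&&\text{if }p=\infty.
\end{align*}
If $p=1$, we ask for this inequality for all elements of $V[\mu]$ and $V[\nu]$.
\item[(S1)] $W(h^+[\mu],h^+[\nu])\le Q\,W(\mu,\nu)$ and $W(h^-[\mu],h^-[\nu])\le G\,W(\mu,\nu)$.\\ If $p=\infty$, we ask for $Q<1$.
\item[(S2)] $\supp h^-[\mu]\subseteq\supp\mu$.
\end{itemize}
\end{minipage}}
\medskip

\begin{theorem}\label{t-main}
Let $1\le p\le\infty$ and assume \Hnew. For each $\mu_0\in\M$ and $T>0$, problem \eqref{e-cauchy} has exactly one solution on $[0,T]$. Two solutions satisfy, for $t\in[0,T]$,
\begin{align}
W(\mu_t,\nu_t)&\le(1+Ct^{1/p})\,W(\mu_0,\nu_0)&&\text{if }p<\infty,\label{e-stab}\\
W(\mu_t,\nu_t)&\le\frac4{1-Q}\,e^{Ct/(1-Q)}\,W(\mu_0,\nu_0)&&\text{if }p=\infty.\label{e-stabinf}
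\end{align}
Here $C$ depends only on $a,b,p,T$ and on the constants of \Hnew\ for $m=(1+\max\{|\mu_0|,|\nu_0|\})e^{PT}$. If the flux is continuous, the solution is the unique nonnegative weak solution.
\end{theorem}

\begin{remark}
The hypotheses \Hold\ imply \Hnew\ with $h^-=0$. Indeed, they give $|v[\mu](x)-v[\nu](y)|\le C(|x-y|+W(\mu,\nu))$, hence continuity of the flux and, by H\"older's inequality, (V2). Thus Theorem \ref{t-main} contains the existence and uniqueness theorem of \cite{PR}. It does not cover the signed data of \cite{PRT} or the Osgood moduli of \cite{IS}.
\end{remark}

\begin{remark}
Condition (V2) is a version, for unequal masses and any $p$, of the total dissipativity of \cite{CSS}. With $p=2$ it covers the discontinuous kernel $-x/|x|$ in every dimension. On the sink we assume no bound on the rate and no regularity in space. Condition (S2) only says that mass is not removed where there is none, and it is necessary for existence when $h^+[\mu]\perp h^-[\mu]$.
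\end{remark}

The article has three sections. Section \ref{s-tools} contains the tools, the main one being a structure theorem for Lipschitz sinks. In Section \ref{s-eq} we construct a solution by a Lagrangian scheme and then prove the stability estimates. In Section \ref{s-ex} we give applications and discuss sharpness. There we also show that, for $p>1$, the factor $e^{Ct}$ in the stability estimate of \cite{PR} (we refer to the arXiv version) has to be corrected as in \eqref{e-stab}.

\section{Sinks and velocities in the generalized Wasserstein distance}\label{s-tools}

In this section we study the distance, the sink and the velocity separately. Throughout, $1/\infty=0$, and convergence of measures is narrow convergence unless stated otherwise.

\subsection{Partial plans}

For $p<\infty$ the following properties are essentially in \cite{PR}. We give a proof that includes $p=\infty$. In that case $W$ is equivalent, on probability measures, to the L\'evy--Prokhorov distance, which equals $\min_\pi\max\{c(\pi),r(\pi)/2\}$ by Strassen's theorem.

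\begin{lemma}\label{l-plans}
\begin{enumerate}
\item Let $\sigma\in\Gamma(\mu',\mu)$ and $\pi\in\Gamma(\mu,\nu)$. Write $\sigma=\sigma_x(dx')\mu(dx)$ with $|\sigma_x|\le1$, and set $\omega:=\sigma_x(dx')\pi(dx,dy)$. The $(x',y)$-marginal of $\omega$, called the composition of $\sigma$ and $\pi$, belongs to $\Gamma(\mu',\nu)$. Both $r$ and $c$ are subadditive under composition and under sums of plans.
\item If $\mu_n\to\mu$, $\nu_n\to\nu$ and $\pi_n\in\Gamma(\mu_n,\nu_n)$, then along a subsequence $\pi_n\to\pi\in\Gamma(\mu,\nu)$, with $r(\pi)=\lim r(\pi_n)$ and $c(\pi)\le\liminf c(\pi_n)$.
\item The infimum defining $W$ is attained, and $a\big||\mu|-|\nu|\big|\le W(\mu,\nu)\le a|\mu-\nu|$. Moreover, $W$ is a distance that metrizes narrow convergence on $\M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $(x',x)$-marginal and the $(x,y)$-marginal of $\omega$ are at most $\sigma$ and $\pi$. Hence the composition is a partial plan, and Minkowski's inequality bounds $c$. If $g\mu$ is the first marginal of $\pi$, then $|\omega|=\int|\sigma_x|g\,d\mu\ge\int(|\sigma_x|+g-1)\,d\mu=|\sigma|+|\pi|-|\mu|$, which bounds $r$. For sums, $r$ is additive and $c(\pi_1+\pi_2)$ is the $\ell^p$ norm of $(c(\pi_1),c(\pi_2))$.

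The second statement follows from Prokhorov's theorem and the lower semicontinuity of $c$. It gives attainment of the infimum, while the first statement gives the triangle inequality. We have $r(\pi)\ge\big||\mu|-|\nu|\big|$, and the diagonal plan on $\mu\wedge\nu$ has $c=0$ and $r=|\mu-\nu|$. For $f$ bounded and Lipschitz,
$$\Big|\int f\,d(\mu-\nu)\Big|\le\|f\|_\infty\, r(\pi)+\mathrm{Lip}(f)\,|\pi|^{1-1/p}c(\pi).$$
Thus $W$ is a distance, and convergence in $W$ implies narrow convergence. Conversely, let $\mu_n\to\mu$. Take finitely many disjoint sets $A_i$ of diameter at most $\eps$, with $\mu(\partial A_i)=0$, that carry all of $\mu$ up to mass $\eps$. Matching the mass $\min\{\mu_n(A_i),\mu(A_i)\}$ inside each $A_i$ gives $\limsup W(\mu_n,\mu)\le2a\eps+b\eps|\mu|^{1/p}$.
\end{proof}

\subsection{Structure of Lipschitz sinks}

For $p>1$ the distance does not come from a norm, and a nonnegative difference of Lipschitz maps need not be Lipschitz. The next theorem overcomes this obstacle for sinks. The idea is that, between measures on a fixed finite set, $W$ coincides at small scales with $a$ times the total variation. We learned the device of following finitely supported measures along segments, between collisions of atoms, from \cite{CSS}.

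\begin{theorem}\label{t-sink}
Let $k:\M_m\to\M$ be $G$-Lipschitz for $W$, with $\supp k[\mu]\subseteq\supp\mu$ for all $\mu$. Then:
\begin{enumerate}
\item $k[\mu]\le G\mu$, so that $\bar k[\mu]:=G\mu-k[\mu]$ belongs to $\M$;
\item $\bar k$ is Lipschitz, with constant $2G+G^{1/p}$;
\item if $p>1$, for each $\pi\in\Gamma(\mu,\nu)$ of finite cost there is $\sigma\in\Gamma(\bar k[\mu],\bar k[\nu])$ with
$$a\,r(\sigma)\le2G\,\C(\pi),\qquad c(\sigma)\le G^{1/p}c(\pi).$$
\end{enumerate}
\end{theorem}
\begin{proof}
Finitely supported measures are dense in $\M_m$ and $k$ is continuous, so it suffices to prove statement 1 for $\mu=\sum m_i\delta_{x_i}$ with finitely many distinct $x_i$. Then $k[\mu]=\sum k_i\delta_{x_i}$.

We first treat {\bf the case $p=1$}. Let $\mu'$ be obtained by moving the $i$-th atom by a small distance $\delta\le a/b$. Then $W(\mu,\mu')\le b\delta m_i$. Each point of $\supp k[\mu']$ is at distance at least $\delta$ from $x_i$, so $W(k[\mu],k[\mu'])\ge b\delta k_i$. Hence $k_i\le Gm_i$. For $p=1$, the quantity $W(\mu,\nu)$ is a norm of the signed measure $\mu-\nu$, see \cite[Section 3]{PRT}. Thus $\bar k$ is $2G$-Lipschitz.

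From now on $p>1$. We prove {\bf an estimate along paths without collisions}. Let $\mu^\theta=\sum m_i(\theta)\delta_{x_i(\theta)}\in\M_m$ be a $\Lambda$-Lipschitz path on $[\theta_0,\theta_1]$, where the finitely many $x_i(\theta)$ are continuous and pairwise distinct for each $\theta$. Write $k[\mu^\theta]=\sum k_i(\theta)\delta_{x_i(\theta)}$. We claim that
\begin{equation}\label{e-path}
a\sum_i|k_i(\theta_1)-k_i(\theta_0)|\le G\Lambda(\theta_1-\theta_0).
\end{equation}
There is $\rho>0$ such that $|x_i(\theta)-x_j(\theta')|\ge\rho$ for $i\ne j$ and $|\theta-\theta'|$ small. Split the interval into $N$ equal parts, with $N$ large, and set $\eps:=G\Lambda(\theta_1-\theta_0)/N$. If $[\theta,\theta']$ is one of the parts, an optimal plan between $k[\mu^\theta]$ and $k[\mu^{\theta'}]$ has cost at most $\eps$. By Chebyshev's inequality, it gives mass at most $(\eps/(b\rho))^p$ to pairs with different indices, and no mass if $p=\infty$. Therefore
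$$a\sum_i|k_i(\theta')-k_i(\theta)|\le\eps+2a\Big(\frac{\eps}{b\rho}\Big)^p=\eps+o(1/N).$$
Summing over the parts and letting $N\to\infty$ gives \eqref{e-path}.

We now prove {\bf the bound on the rate}. For finitely supported $\mu,\nu$, apply \eqref{e-path} to $(1-\theta)\mu+\theta\nu$, with $\Lambda=a|\mu-\nu|$. We get
\begin{equation}\label{e-tv}
|k[\mu]-k[\nu]|\le G|\mu-\nu|.
\end{equation}
For $\nu=\mu-m_i\delta_{x_i}$ the measure $k[\nu]$ has no atom at $x_i$, hence $k_i\le Gm_i$. This proves statement 1.

We next prove {\bf statement 3 for finitely supported $\mu,\nu$}. Write $\pi=\sum\pi_j\delta_{(x_j,y_j)}$ with distinct pairs, and set $x_j(\theta):=(1-\theta)x_j+\theta y_j$ and $\mu^\theta:=\sum\pi_j\delta_{x_j(\theta)}$ for $\theta\in[0,1]$. This path is $b\,c(\pi)$-Lipschitz, and atoms collide for finitely many $\theta$ only. On an interval $[\theta,\theta']$ without collisions, the weights $\bar k_j=G\pi_j-k_j$ of $\bar k$ lie in $[0,G\pi_j]$. By \eqref{e-path}, the plan
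$$\sum_j\min\{\bar k_j(\theta),\bar k_j(\theta')\}\,\delta_{(x_j(\theta),x_j(\theta'))}\in\Gamma(\bar k[\mu^\theta],\bar k[\mu^{\theta'}])$$
satisfies $a\,r\le Gb\,c(\pi)(\theta'-\theta)$ and $c\le G^{1/p}c(\pi)(\theta'-\theta)$. By continuity of $\bar k$ and Lemma \ref{l-plans}-2, a plan with these bounds also exists when collisions occur at the endpoints of the interval. Composing finitely many such plans, we join $\bar k[\mu^0]$ to $\bar k[\mu^1]$ with $a\,r\le Gb\,c(\pi)$ and $c\le G^{1/p}c(\pi)$. Since $\mu^0,\mu^1$ are the marginals of $\pi$, \eqref{e-tv} gives
$$|\bar k[\mu]-\bar k[\mu^0]|+|\bar k[\mu^1]-\bar k[\nu]|\le2G\,r(\pi).$$
Composing with two diagonal plans produces $\sigma$.

For {\bf general $\mu,\nu$}, take finitely supported $\mu_n\to\mu$ and $\nu_n\to\nu$. Compose $\pi$ on both sides with optimal plans. This gives $\pi_n\in\Gamma(\mu_n,\nu_n)$ with $r(\pi_n)\le r(\pi)+o(1)$ and $c(\pi_n)\le c(\pi)+o(1)$. Apply the previous step and Lemma \ref{l-plans}-2. Finally, statement 2 follows from statement 3 with $\pi$ optimal.
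\end{proof}

\subsection{Estimates for the relaxed velocity}

The function $S(\cdot,\phi)$ is upper semicontinuous. For $\mu\in\M_m$, (V1) gives $S(\mu,\phi)\le M\int|\phi|\,d\mu$, so all elements of $V[\mu]$ are bounded by $M$. We now show that relaxation preserves the one-sided condition.

\begin{proposition}\label{p-relax}
Under \Hnew, the inequality in {\rm (V2)} holds with $v[\mu],v[\nu]$ replaced by any $w\in V[\mu]$ and $w'\in V[\nu]$.
\end{proposition}
\begin{proof}
For $p=1$ this is an assumption. For $1<p<\infty$ set $\F(x,y):=|x-y|^{p-2}(x-y)$ and $B(\pi):=L\,\C(\pi)^p$. For $p=\infty$ take any $0\le\psi\in C_c(\R^{2d})$, and set $\F(x,y):=\psi(x,y)(x-y)$ and $B(\pi):=L\,\C(\pi)^2\int\psi\,d\pi$. The inequality for two fields $w,u$ then reads $\int\F\cdot(w(x)-u(y))\,d\pi\le B(\pi)$, for all $\psi$ if $p=\infty$.

The condition is symmetric, so we can replace one field at a time. Fix $\nu$ and a field $u$ bounded by $M$. Assume that the inequality holds for $v[\mu'],u$, for all $\mu'\in\M_m$ and all plans in $\Gamma(\mu',\nu)$ of finite cost. We prove it for $w,u$, with $w\in V[\mu]$ and $\pi\in\Gamma(\mu,\nu)$ of finite cost.

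Let $f\in L^1(\mu;\R^d)$ be the density of the first marginal of $\F\pi$, and take $\phi\in C_c$ with $\|f-\phi\|_{L^1(\mu)}\le\eps$. Choose $\mu_n\to\mu$ with $\int\phi\cdot v[\mu_n]\,d\mu_n\to S(\mu,\phi)$. Let $\sigma_n\in\Gamma(\mu_n,\mu)$ be optimal, and let $\omega_n$ and the composition $\pi_n$ be built from $\sigma_n,\pi$ as in Lemma \ref{l-plans}-1. Then $\limsup B(\pi_n)\le B(\pi)$, and by assumption
\begin{equation}\label{e-glue}
\int\F(x',y)\cdot\big(v[\mu_n](x')-u(y)\big)\,d\omega_n\le B(\pi_n).
\end{equation}
We have $\|x'-x\|_{L^p(\omega_n)}\to0$, hence $\int|\F(x',y)-\F(x,y)|\,d\omega_n\to0$. For $p=\infty$ this follows from uniform continuity. For $p<\infty$ it follows from H\"older's inequality, since the integrand is at most $C|x-x'|^{p-1}$ if $p\le2$, and at most $C|x-x'|(|x-x'|+|x-y|)^{p-2}$ if $p>2$. We can thus replace $\F(x',y)$ by $\F(x,y)$ in \eqref{e-glue}, up to $o(1)$.

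The $(x,y)$-marginal of $\omega_n$ is at most $\pi$ and its mass tends to $|\pi|$, so $\int\F(x,y)\cdot u(y)\,d\omega_n\to\int\F\cdot u(y)\,d\pi$. Moreover,
\begin{align*}
\int\F(x,y)\cdot v[\mu_n](x')\,d\omega_n&=\int f(x)\cdot v[\mu_n](x')\,d\sigma_n\ge\int\phi\cdot v[\mu_n]\,d\mu_n-M\eps-o(1)\\
&\ge\int\phi\cdot w\,d\mu-M\eps-o(1)\ge\int\F\cdot w(x)\,d\pi-2M\eps-o(1).
\end{align*}
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Representation by trajectories}

We recall Ambrosio's superposition principle \cite[Theorem 8.2.1]{AGS}. Let a narrowly continuous curve of probability measures on $\R^n$ solve the continuity equation with a bounded Borel field. Then it is the family of time marginals of a probability measure on $C([0,T];\R^n)$, concentrated on absolutely continuous integral curves of the field. Versions with reaction terms are known, see \cite{Man,AS}. We need one with a nonnegative source, which we obtain by adding a variable.

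\begin{lemma}\label{l-super}
Let $\mu_t,\alpha_t\in\M$ be narrowly continuous on $[0,T]$, and let $\partial_t\mu+\nabla\cdot(w\mu)=\alpha$ with $w$ bounded and Borel. Then there is a finite measure $\eta$ on pairs $(s,\gamma)\in[0,T]\times C([0,T];\R^d)$ such that:
\begin{itemize}
\item $\eta$-a.e.\ $\gamma$ is Lipschitz, and $\dot\gamma(t)=w_t(\gamma(t))$ for a.e.\ $t\in[s,T]$;
\item the image of $\eta$ under $(s,\gamma)\mapsto(s,\gamma(s))$ is $\delta_0\otimes\mu_0+ds\otimes\alpha_s$;
\item $\mu_t$ is the image of $\eta|_{\{s\le t\}}$ under $(s,\gamma)\mapsto\gamma(t)$.
\end{itemize}
\end{lemma}
\begin{proof}
On $\R^d\times\R$, with variables $(x,z)$, define $\rho_t:=\mu_t\otimes\delta_0+\int_t^T\alpha_s\otimes\delta_{s-t}\,ds$. When we differentiate against a test function, the two terms containing $\alpha_t\otimes\delta_0$ cancel. Hence $\rho_t$ solves the continuity equation with the bounded field equal to $(w_t(x),0)$ for $z=0$ and to $(0,-1)$ otherwise. Its mass is constant, so the superposition principle applies. Almost every curve $(\gamma,z)$ stays in $\{z\ge0\}$. Hence $z(t)=(s-t)_+$ with $s:=z(0)$, and $\gamma$ is constant on $[0,s]$. Let $\eta$ be the distribution of $(s,\gamma)$. The second property is read from $\rho_0$, and the third from the restriction of $\rho_t$ to $\{z=0\}$.
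\end{proof}

\section{Existence and uniqueness of solutions of (\ref{e-cauchy})}\label{s-eq}

In this section we prove Theorem \ref{t-main}. Testing \eqref{e-weak} with cut-off functions gives $|\mu_t|\le|\mu_0|+\int_0^tP(1+|\mu_s|)\,ds$. Hence every solution satisfies $|\mu_t|\le m-1$, with $m$ as in Theorem \ref{t-main}. We use the constants of \Hnew\ for this $m$.

\subsection{Construction of a solution}

We follow the sample-and-hold approach of \cite{PR}, with compactness in place of a Cauchy estimate. For $n\ge GT$ set $\dt:=T/n$, $\mu^n_0:=\mu_0$ and
$$\mu^n_{j+1}:=\big(\mathrm{Id}+\dt\,v[\mu^n_j]\big)\#\big(\mu^n_j-\dt\,h^-[\mu^n_j]\big)+\dt\,h^+[\mu^n_j],\qquad 0\le j<n.$$
By induction, $1+|\mu^n_j|\le(1+P\dt)^j(1+|\mu_0|)\le m$ and, by Theorem \ref{t-sink}-1, $\mu^n_j\ge0$. Moreover,
\begin{equation}\label{e-step}
W(\mu^n_{j+1},\mu^n_j)\le\dt\,\big(a(G+P)m+bMm^{1/p}\big).
\end{equation}

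\begin{proposition}\label{p-exist}
The curves $\mu^n(t):=\mu^n_{\lfloor t/\dt\rfloor}$ have a subsequence that converges, uniformly on $[0,T]$, to a solution of \eqref{e-cauchy}.
\end{proposition}
\begin{proof}
We first prove {\bf tightness}. Since the source has no prescribed support, we use a measure of noncompactness, as is classical for differential equations in Banach spaces. For a set $A\subseteq\M$ of measures of mass at most $m-1$, let $\chi(A):=\lim_{R\to\infty}\sup_{\mu\in A}\mu(\{|x|>R\})$. We claim that
\begin{equation}\label{e-chi}
\chi(h^+(A))\le Q\,\chi(A).
\end{equation}
Fix $R$, let $\mu_R$ be the restriction of $\mu\in A$ to $\{|x|\le R\}$, and set $\eps_R:=\sup_{\mu\in A}|\mu-\mu_R|$. The $\mu_R$ lie in a compact subset of $\M_m$, so the measures $h^+[\mu_R]$ form a tight family. An optimal $\sigma\in\Gamma(h^+[\mu],h^+[\mu_R])$ has $\C(\sigma)\le Qa\eps_R$. Hence
$$h^+[\mu](\{|x|>2\rho\})\le h^+[\mu_R](\{|x|>\rho\})+\sigma(\{|x-y|>\rho\})+Q\eps_R.$$
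The first two terms on the right tend to $0$ as $\rho\to\infty$, uniformly on $A$. Letting then $R\to\infty$ gives \eqref{e-chi}.

Let $A_t$ be the set of all $\mu^n_j$ with $j\dt\le t$. Mass moves at speed at most $M$, so each $\mu\in A_t$ satisfies
$$\mu(\{|x|>R+MT\})\le\mu_0(\{|x|>R\})+\int_0^t\sup_{\nu\in A_s}h^+[\nu](\{|x|>R\})\,ds.$$
Letting $R\to\infty$ gives $\chi(A_t)\le Q\int_0^t\chi(A_s)\,ds$. By Gronwall's lemma $\chi(A_T)=0$, so $A_T$ is tight.

We now {\bf pass to the limit}. By \eqref{e-step} and the Arzel\`a--Ascoli argument, along a subsequence $\mu^n(t)\to\mu_t$ uniformly, for a Lipschitz curve $\mu_t$. We can also assume that the fluxes $v[\mu^n(t)]\mu^n(t)\,dt$ converge weakly-$*$. Their limit is bounded by $M\mu_t\,dt$, so it equals $w_t\mu_t\,dt$ for a Borel field with $|w|\le M$. The time marginals are bounded by $Mm\,dt$, so this convergence can be tested with $\chi_I(t)\phi(x)$, for $I$ an interval. For $f\in C^\infty_c(\R^d)$, Taylor's formula gives
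$$\int f\,d(\mu^n_{j+1}-\mu^n_j)=\dt\Big(\int\nabla f\cdot v[\mu^n_j]\,d\mu^n_j+\int f\,dh[\mu^n_j]\Big)+O(\dt^2).$$
Summing over $j$ and using the continuity of $h^\pm$, we obtain \eqref{e-weak}.

It remains to {\bf identify the velocity}. By Fatou's lemma, for each interval $I$ and each $\phi\in C_c(\R^d;\R^d)$,
$$\int_I\int\phi\cdot w_t\,d\mu_t\,dt=\lim_n\int_I\int\phi\cdot v[\mu^n(t)]\,d\mu^n(t)\,dt\le\int_IS(\mu_t,\phi)\,dt.$$
Thus, for a.e.\ $t$, we have $\int\phi\cdot w_t\,d\mu_t\le S(\mu_t,\phi)$ for all $\phi$ in a countable dense set. Both sides are Lipschitz in $\phi$ for the uniform norm, hence $w_t\in V[\mu_t]$.
\end{proof}

\subsection{Stability and uniqueness of the solution}

We now prove \eqref{e-stab} and \eqref{e-stabinf}. They imply uniqueness, and thus complete the proof of Theorem \ref{t-main}. Let $\mu_t,\nu_t$ be solutions with velocities $w_t,w'_t$.

We first {\bf turn the sink into a source}. Set
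$$H[\mu]:=h^+[\mu]+\big(G\mu-h^-[\mu]\big).$$
By Theorem \ref{t-sink}, $H$ maps $\M_m$ to $\M$ and is Lipschitz with constant $Q':=Q+2G+G^{1/p}$. The curve $e^{Gt}\mu_t$ solves the transport equation with velocity $w_t$ and nonnegative source $e^{Gt}H[\mu_t]$. Let $\eta$ be the measure given for it by Lemma \ref{l-super}, and let $\eta_{s,x}$ be the conditional law of $\gamma$ given $(s,\gamma(s))=(s,x)$. Define $\eta'$ and $\eta'_{s,y}$ in the same way from $\nu_t$.

We next {\bf couple the trajectories}. Let $\pi_0\in\Gamma(\mu_0,\nu_0)$ be optimal, and let $s\mapsto\sigma_s\in\Gamma(H[\mu_s],H[\nu_s])$ be a Borel family, to be chosen below. Define
$$\Sigma:=\delta_0\otimes\pi_0+ds\otimes e^{Gs}\sigma_s,\qquad\Theta:=\int\delta_s\otimes\eta_{s,x}\otimes\eta'_{s,y}\,d\Sigma(s,x,y).$$
Thus $\Theta$ is a measure on triples $(s,\gamma,\gamma')$, whose $(s,\gamma)$-marginal and $(s,\gamma')$-marginal are at most $\eta$ and $\eta'$. Let $\pi_t$ be the image of $e^{-Gt}\Theta|_{\{s\le t\}}$ under the map $(s,\gamma,\gamma')\mapsto(\gamma(t),\gamma'(t))$. Then $\pi_t\in\Gamma(\mu_t,\nu_t)$, and counting masses gives
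\begin{equation}\label{e-r}
r(\pi_t)=e^{-Gt}r(\pi_0)+\int_0^te^{G(s-t)}r(\sigma_s)\,ds\le r(\pi_0)+\int_0^tr(\sigma_s)\,ds.
\end{equation}
To choose $\sigma_s$ we use a consequence of the Kuratowski--Ryll-Nardzewski theorem \cite[Theorem 12.13]{Kec}: a compact subset of $[0,T]\times X$, with $X$ Polish, has a Borel section over its projection on $[0,T]$.

Consider {\bf the case $p<\infty$}. The set of pairs $(s,\sigma)$ with $\sigma\in\Gamma(H[\mu_s],H[\nu_s])$ and $\C(\sigma)\le Q'W(\mu_s,\nu_s)$ is compact by Lemma \ref{l-plans}-2, and it projects onto $[0,T]$. Let $\sigma_s$ be a Borel section. The function $f(t):=\C(\pi_t)$ is bounded, because the velocities are bounded, and $\C(\sigma_s)\le Q'f(s)$.

Along $\Theta$-a.e.\ triple, for a.e.\ $t\ge s$, the derivative of $|\gamma-\gamma'|^p$ equals
$$p\,|\gamma-\gamma'|^{p-2}(\gamma-\gamma')\cdot\big(w_t(\gamma)-w'_t(\gamma')\big)$$
where $\gamma\ne\gamma'$, and vanishes where $\gamma=\gamma'$. We integrate in time and with respect to $\Theta$, and apply Proposition \ref{p-relax} to the plans $\pi_s$. This gives
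$$e^{Gt}c(\pi_t)^p\le c(\pi_0)^p+\int_0^te^{Gs}\big(c(\sigma_s)^p+pL\,f(s)^p\big)\,ds.$$
Together with \eqref{e-r} and H\"older's inequality, we obtain
\begin{equation}\label{e-gron}
f(t)\le f(0)+K\Big(\int_0^tf(s)^p\,ds\Big)^{1/p},\qquad K:=Q'T^{1-1/p}+(Q'^p+pLb^p)^{1/p}.
\end{equation}
Gronwall's lemma for $f^p$ gives $f(t)\le2e^{(2K)^pT}f(0)$. Inserting this bound in \eqref{e-gron} proves \eqref{e-stab}, since $W(\mu_t,\nu_t)\le f(t)$ and $f(0)=W(\mu_0,\nu_0)$.

Consider now {\bf the case $p=\infty$}. Integration in time no longer makes the cost $c(\sigma_s)$ small, so we use a barrier. Set
$$\kappa:=1-Q,\qquad K:=1+4G,\qquad\lambda:=\max\{8Lb^2,\,2K/\kappa\},\qquad\ell(t):=\ell_0e^{\lambda t},$$
where $\ell_0>2W(\mu_0,\nu_0)/(\kappa b)$. Then $c(\pi_0)\le\ell_0$ and $a\,r(\pi_0)<\kappa b\ell_0/2$. Let $\sigma_s$ be a Borel section of the compact set defined by
\begin{equation}\label{e-admis}
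\sigma\in\Gamma(H[\mu_s],H[\nu_s]),\qquad c(\sigma)\le\ell(s),\qquad a\,r(\sigma)\le Kb\,\ell(s),
\end{equation}
and put $\sigma_s:=0$ when no such $\sigma$ exists. In all cases, $|\gamma(s)-\gamma'(s)|\le\ell(s)$ for $\Theta$-a.e.\ triple. By \eqref{e-r}, $r(\pi_t)$ is continuous. Let $t^*\le T$ be the largest time such that $a\,r(\pi_t)\le\kappa b\,\ell(t)$ on $[0,t^*]$.

Let $u:=\max\{1,\sup_{t\le t^*}c(\pi_t)/\ell(t)\}$, which is finite. On $[0,t^*]$ we have $\C(\pi_t)\le2ub\,\ell(t)$. By Proposition \ref{p-relax} and Fubini's theorem, $\Theta$-a.e.\ triple satisfies, for $s\le t\le t^*$,
$$|\gamma(t)-\gamma'(t)|^2\le\ell(s)^2+8Lb^2u^2\int_s^t\ell(\tau)^2\,d\tau\le\ell(s)^2+\frac{u^2}2\big(\ell(t)^2-\ell(s)^2\big).$$
Hence $u^2\le\max\{1,u^2/2\}$, that is $u=1$. Thus, for $s\le t^*$,
\begin{equation}\label{e-barrier}
c(\pi_s)\le\ell(s),\qquad W(\mu_s,\nu_s)\le\C(\pi_s)\le(1+\kappa)b\,\ell(s).
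\end{equation}
Since $Q(1+\kappa)\le1$, an optimal plan between $h^+[\mu_s]$ and $h^+[\nu_s]$ has total cost at most $b\,\ell(s)$. Theorem \ref{t-sink}-3, applied to $h^-$ and $\pi_s$, gives a plan between the remaining parts of $H[\mu_s]$ and $H[\nu_s]$, with $c\le\ell(s)$ and $a\,r\le4Gb\,\ell(s)$. For $p=\infty$ the transport cost of a sum is the larger of the two costs, so the sum of these plans satisfies \eqref{e-admis}. Therefore $\sigma_s$ satisfies \eqref{e-admis} for all $s\le t^*$, and \eqref{e-r} gives
$$a\,r(\pi_{t^*})<\frac{\kappa b\ell_0}2+\frac{Kb}\lambda\,\ell(t^*)\le\kappa b\,\ell(t^*).$$
The inequality is strict, so $t^*=T$. Letting $\ell_0\downarrow2W(\mu_0,\nu_0)/(\kappa b)$ in \eqref{e-barrier} proves \eqref{e-stabinf}.\hfill$\square$

\section{Examples and sharpness of the hypotheses}\label{s-ex}

In this section we apply Theorem \ref{t-main} to equations that do not satisfy \Hold, and then examine its hypotheses and its estimate.

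\subsection{Pointy interactions and exits}

Let $K:\R^d\to\R^d$ be odd, bounded and continuous outside the origin, with
$$(K(z)-K(z'))\cdot(z-z')\le\lambda|z-z'|^2$$
for some $\lambda\ge0$. An example is $K(z)=-z/|z|$, with $K(0)=0$. The next result adds sources and sinks to the well-posedness theory of \cite{CDFLS,CJLV}, whose symmetrization argument we use.

\begin{corollary}
Let $h$ satisfy the conditions in \Hnew\ with $p=2$. For each $\mu_0\in\M$, the equation $\partial_t\mu+\nabla\cdot((K*\mu)\mu)=h[\mu]$ has a unique global nonnegative weak solution, and \eqref{e-stab} holds.
\end{corollary}
\begin{proof}
Condition (V1) is clear. The flux is continuous, because
$$\int\phi\cdot(K*\mu)\,d\mu=\frac12\iint(\phi(x)-\phi(x'))\cdot K(x-x')\,d\mu\,d\mu$$
and the integrand is bounded and continuous. Let $\pi\in\Gamma(\mu,\nu)$ have finite cost and marginals $\tilde\mu,\tilde\nu$. With $z=x-x'$ and $z'=y-y'$,
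$$\int(x-y)\cdot\big(K*\tilde\mu(x)-K*\tilde\nu(y)\big)\,d\pi=\frac12\iint(z-z')\cdot(K(z)-K(z'))\,d\pi\,d\pi\le\lambda m\,c(\pi)^2.$$
Replacing $\tilde\mu,\tilde\nu$ by $\mu,\nu$ adds at most $\|K\|_\infty m^{1/2}r(\pi)c(\pi)$. This proves (V2).
\end{proof}

Admissible sinks need not have a continuous rate. For $d=1$ and $q>0$, let $k[\mu]$ be the rightmost part of $\mu$ of mass $\min\{q,|\mu|\}$. It describes a queue in which only those at the front can leave. If $\tilde\mu\le\mu$, then $k[\tilde\mu]\ge k[\mu]\wedge\tilde\mu$ and $|k[\tilde\mu]|\le|k[\mu]|$, so $|k[\mu]-k[\tilde\mu]|\le2|\mu-\tilde\mu|$. Moreover, the monotone plan between two measures of equal mass is optimal, and it restricts to a plan between their rightmost parts. Hence $k$ is $2$-Lipschitz for every $p$, and it satisfies (S2).

\subsection{Sharpness}

\begin{proposition}\label{p-sharp}
The following statements hold. In statements 2--5 we take $d=1$.
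\begin{enumerate}
\item Assume {\rm (V1)} and continuity of $h^\pm$. If a solution starting from $\mu_0$ exists, then $h[\mu_0]\ge0$ outside $\supp\mu_0$. Thus {\rm (S2)} is necessary for existence from all data whenever $h^+[\mu]\perp h^-[\mu]$ for all $\mu$.
\item For each $1<p\le\infty$, uniqueness can fail if {\rm (S2)} is dropped, even with $v=0$, $h\ge0$ and arbitrarily small $Q,G$.
\item For $p=\infty$, uniqueness can fail if $Q=1$, even with $v=0$ and $h^-=0$.
\item For $p<\infty$, the term $t^{1/p}$ in \eqref{e-stab} cannot be replaced by $o(t^{1/p})$, even under \Hold.
\item For $p=1$, uniqueness of solutions can fail if {\rm (V2)} is required only for $v$, even with $h=0$.
\end{enumerate}
\end{proposition}

In particular, the second statement shows that for $p>1$ one cannot allow arbitrary differences of Lipschitz sources, in contrast with the case $p=1$ of \cite{PRT}.\medskip

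\begin{proof}
We first prove {\bf necessity of the support condition}. Let $0\le f\in C^\infty_c$ be supported outside $\supp\mu_0$. Then $\int|\nabla f|\,d\mu_s\to0$ as $s\to0$, so \eqref{e-weak} gives $0\le\int f\,d\mu_t=t\int f\,dh[\mu_0]+o(t)$.

We now prove {\bf non-uniqueness without (S2)}. Since $p>1$, we can choose $\alpha\in(0,1)$ such that $\beta:=2(1-\alpha)$ satisfies $\alpha/p+\beta<1$. For $f\in[0,1]$, let $\xi_f$ be the probability measure on $[0,1]$ with
$$\xi_f((x,1])=(f^\alpha-x^{\alpha/\beta})_+,\qquad x\in[0,1].$$
Note that $\xi_0=\delta_0$. Let $\zeta$ be the probability measure on $[0,1]$ with distribution function $\sqrt x$, and let $D_f$ be the distribution function of $\zeta+\xi_f$. For $x\in(0,1]$ we have $0\le-\partial_fD_f(x)\le x^{-1/2}$, because this derivative vanishes unless $f\ge x^{1/\beta}$. Let $f<f'$ and $\delta:=2(f'-f)$. For $0\le x\le1-\delta$,
$$D_{f'}(x+\delta)-D_f(x)\ge\sqrt{x+\delta}-\sqrt x-\frac{f'-f}{\sqrt{x+\delta}}\ge0.$$
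Thus $D_{f'}\le D_f\le D_{f'}(\cdot+\delta)$ on $\R$, and the monotone plan moves points by at most $\delta$. It follows that
\begin{equation}\label{e-background}
W(\zeta+\xi_f,\zeta+\xi_{f'})\le4b\,|f-f'|.
\end{equation}

Choose $q>1$ so large that both $1+q\alpha$ and $(1+q\alpha)/p+q\beta$ are smaller than $q$. For $t\le1$ set $\nu_t:=\int_0^t\xi_{s^q}\,ds$. The times $s\in[t/2,t]$ give $\nu_t$ a mass at least $c_0t^{1+q\alpha}$ to the right of $(t/4)^{q\beta}$, with $c_0>0$. A partial plan from $\nu_t$ to a multiple of $\delta_0$ either removes or transports half of this mass. Hence, for some $c_1>0$ and all $s\ge0$,
$$W(\nu_t,s\delta_0)\ge c_1\min\{t^{1+q\alpha},\,t^{(1+q\alpha)/p+q\beta}\}.$$
Also, $W(\nu_t,\nu_s)\ge a|t-s|$. Given $\eps>0$, for $T$ small the function defined by $F(s\delta_0):=0$ for $s\ge0$ and $F(\nu_t):=t^q$ for $t\le T$ is therefore $\eps$-Lipschitz. Extend it to an $\eps$-Lipschitz function $F:\M\to[0,1]$ by McShane's theorem, and set
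$$h^+[\mu]:=\zeta+\xi_{F(\mu)},\qquad h^-[\mu]:=\zeta.$$
By \eqref{e-background}, (S1) holds with $Q=4b\eps$ and any $G>0$. We have $h[\mu]=\xi_{F(\mu)}\ge0$, and both $t\delta_0$ and $\nu_t$ are solutions starting from $0$.

We next treat {\bf the threshold $Q=1$ for $p=\infty$}. The distance from $\mu$ to the set $\{s\delta_0:s\ge0\}$ is
$$F(\mu)=\inf_{\ell\ge0}\big(b\ell+a\,\mu(\{|x|>\ell\})\big).$$
Hence $h^+[\mu]:=\delta_{F(\mu)/b}$ is $1$-Lipschitz. For $0\le\theta\le a/b$, the curve $\nu_t:=\int_0^t\delta_{\theta s}\,ds$ satisfies $F(\nu_t)=b\theta t$, that is $h^+[\nu_t]=\delta_{\theta t}$. All these curves are solutions starting from $0$.

We now prove {\bf optimality of $t^{1/p}$}. Let $\mathcal N$ be the set of measures supported in $[-2,2]$, and set
$$F(\mu):=\min\{1,\,a^{-1}\mathrm{dist}(\mu,\mathcal N)\},\qquad h[\mu]:=\delta_{F(\mu)},\qquad v:=0,\qquad z:=3+a/b.$$
For $\eps\le1$ and $\rho\in\mathcal N$ we have $F(\eps\delta_z+\rho)=\eps$, because moving a mass $u\le1$ from $z$ to $[-2,2]$ costs at least $au$. Thus $\mu_t=t\delta_0$ and $\nu_t=\eps\delta_z+t\delta_\eps$ are solutions, with $W(\mu_0,\nu_0)=a\eps$. A partial plan between them of mass $t-u$ costs at least $a(\eps+2u)+b\eps(t-u)^{1/p}$, which is concave in $u\in[0,t]$. For fixed $t>0$ and small $\eps$ we get
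$$W(\mu_t,\nu_t)\ge a\eps+\min\{b\eps t^{1/p},2at\}=\Big(1+\frac ba\,t^{1/p}\Big)W(\mu_0,\nu_0).$$
Now replace each Dirac mass by the uniform measure of the same mass on a centered interval of length $\delta\le1$. Then \Hold\ holds with constants independent of $\delta$, and the solutions converge to the previous ones as $\delta\to0$. In particular, for $p>1$ no bound $e^{Ct}W(\mu_0,\nu_0)$ holds with $C$ depending only on those constants and on the masses.

We finally treat {\bf the additional assumption for $p=1$}. Let $g(x):=\sgn(x)(1-|x|)_+$, $g_\pm(x):=g(x\mp1)$ and $\psi(x):=\min\{1,(x-2)_+\}$. Let $A_\pm(\mu)$ be the truncation of $\int g_\pm\,d\mu$ to $[-1,1]$, and set
$$v[\mu]:=-g_+-g_-+\frac{A_+(\mu)A_-(\mu)}{1+|\mu|}\,\psi.$$
Given $\pi\in\Gamma(\mu,\nu)$, put $D:=\sum_\pm\int|g_\pm(x)-g_\pm(y)|\,d\pi$. Since $g-\sgn$ is $1$-Lipschitz, the first two terms of $v$ contribute at most $-D+4c(\pi)$ to the left side of (V2). Since $\sum_\pm|A_\pm(\mu)-A_\pm(\nu)|\le D+2r(\pi)$ and $|\pi|\le|\mu|$, the last term contributes at most $c(\pi)+D+3r(\pi)$. Thus $v$ satisfies the inequality in (V2).

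Let $\mu=\delta_{-1}+\delta_1+\delta_z$ with $z\ge3$. The field $v[\mu]$ vanishes on the three atoms. If the first two atoms are both shifted by $\pm\eps$, the three velocities tend to $(\mp1,\mp1,1/4)$ as $\eps\downarrow0$. By convexity, $(0,0,1/4)\in V[\mu]$. Hence both $z(t)=3$ and $z(t)=3+t/4$ give solutions.
\end{proof}

\end{document}
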